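\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tA}{\widetilde{\AA}}
\newcommand{\rot}{\operatorname{Rot}}
\newcommand{\jac}{\operatorname{Jac}}
\newcommand{\id}{\operatorname{Id}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{Pseudo-rotations of the closed annulus:\\ approximation by conjugates of the rigid rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $h$ be a non-wandering irrational pseudo-rotation of the closed annulus, with angle $\alpha$. We prove that $h$ is a uniform limit of conjugates of the rigid rotation of angle $\alpha$. No smoothness, invariant area or arithmetic condition is assumed. B\'eguin, Crovisier, Le Roux and Patou obtained the approximation in the opposite direction and left this one open. We show by an example that ``non-wandering'' cannot be weakened to ``chain transitive''. We also give a sharp form of their arc translation theorem: every homeomorphism of the annulus isotopic to the identity has a conjugate all of whose displacement vectors are as close as we wish to the rotation set.
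\end{abstract}

\section{Introduction}

A circle homeomorphism $h$ with irrational rotation number $\alpha$ need not be conjugate to the rotation $R_\alpha$. Poincar\'e's theory nevertheless yields two approximation properties:

\smallskip
\noindent $\bullet$ $R_\alpha$ is a uniform limit of conjugates of $h$;

\smallskip
\noindent $\bullet$ $h$ is a uniform limit of conjugates of $R_\alpha$.

\bigskip

We study these properties on the closed annulus $\AA=\SS^1\times[0,1]$. All homeomorphisms of $\AA$, including the conjugacies, are taken isotopic to the identity. Such a homeomorphism is an \emph{irrational pseudo-rotation of angle $\alpha$} if its rotation set consists of the single irrational number $\alpha$.

Following work of J.\,Kwapisz on the torus \cite{Kwa}, F.\,B\'eguin, S.\,Crovisier, F.\,Le Roux and A.\,Patou \cite{BCLP} proved the \emph{arc translation theorem}: if the rotation set of $h$ lies in a Farey interval $]\frac pq,\frac{p'}{q'}[$, then some arc joining the two boundary circles is disjoint from its first $q+q'-1$ iterates, and these arcs are ordered as for a rotation. For irrational pseudo-rotations, this amounts to the first property above. It was later extended to the open annulus \cite{BCL,Wan}, and E.\,Militon obtained the first property for rational angles \cite{Mil}.

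The second property is left as an open question in \cite{BCLP}. Some recurrence is needed: the map $(x,y)\mapsto(x+\alpha,y^2)$ sends an essential closed curve off itself, hence so does every nearby map, and no conjugate of a rotation does so. Recall that $h$ is \emph{non-wandering} if every non-empty open set meets one of its positive iterates. Our main result is the implication (i)$\Rightarrow$(ii) below.

\begin{theo}\label{th.main}
Let $h$ be a non-wandering homeomorphism of $\AA$ and let $\alpha$ be irrational. The following are equivalent:

\smallskip
\noindent\emph{(i)} $h$ is a pseudo-rotation of angle $\alpha$;

\noindent\emph{(ii)} $h$ is a uniform limit of conjugates of $R_\alpha$;

\noindent\emph{(iii)} $R_\alpha$ is a uniform limit of conjugates of $h$.
\end{theo}

Thus every conjugacy class is dense in the space of non-wandering pseudo-rotations of angle $\alpha$.

The closest earlier results concern area-preserving diffeomorphisms. B.\,Bramham \cite{Bra} proved that every $C^\infty$ area-preserving irrational pseudo-rotation of the disc is a uniform limit of \emph{periodic} maps. P.\,Le Calvez \cite{LeC2} extended this to the $C^1$ case, when the boundary map is $C^1$-conjugate to a rotation; he had previously treated minimal $C^1$ diffeomorphisms of the torus \cite{LeC1}. For a residual set of Liouville angles, Bramham and Z.\,Zhang \cite{BZ} approximate $C^\infty$ area-preserving pseudo-rotations of $\AA$ by area-preserving conjugates of $R_\alpha$ in the $C^\infty$ topology, and they report an announcement by A.\,Avila and R.\,Krikorian for non-Brjuno angles. Theorem~\ref{th.main} deals only with the uniform topology, but it holds for homeomorphisms, needs no invariant area, and gives the exact angle for every irrational $\alpha$. On the disc it has the following consequence, which contains the approximation theorems of \cite{Bra,LeC2}.

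\begin{coro}\label{c.disc}
Let $f$ be a non-wandering orientation-preserving $C^1$ diffeomorphism of the closed disc whose only periodic point is the centre. Then $f$ is a uniform limit of conjugates of the rotation whose angle is the rotation number of $f$ on the boundary.
\end{coro}

One may expect that a closed curve disjoint from its image is the only obstruction to (ii) for a pseudo-rotation. This is false. Recall that $h$ is \emph{chain transitive} if any point is joined to any other by an $\epsilon$-pseudo-orbit, for every $\epsilon>0$. In that case every essential closed curve meets its image.

\begin{theo}\label{th.example}
For every irrational $\alpha$, there is a chain transitive pseudo-rotation of angle $\alpha$ having a neighbourhood which contains no conjugate of any rigid rotation.
\end{theo}

Finally, we sharpen the arc translation theorem itself, with no hypothesis on $h$. We regard the universal cover $\tA=\RR\times[0,1]$ and the rotation set as subsets of $\CC$.

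\begin{theo}\label{th.displacement}
Let $h$ be a lift of a homeomorphism of $\AA$ and let $\epsilon>0$. There is a lift $\sigma$ of a homeomorphism of $\AA$ such that, for every $z\in\tA$, the vector $\sigma h\sigma^{-1}(z)-z$ is at distance less than $\epsilon$ from $\rot(h)$.
\end{theo}

This is optimal, since the horizontal displacements of any conjugate of $h$ cover $\rot(h)$. If $\rot(h)$ lies in a Farey interval $]\frac pq,\frac{p'}{q'}[$, we can keep all the horizontal displacements in that interval. As $]k\frac pq,k\frac{p'}{q'}[$ contains no integer for $0<k<q+q'$, \emph{every} vertical segment then satisfies the conclusion of the arc translation theorem. So the single arc of \cite{BCLP} is replaced by a foliation. If $\rot(h)$ is a point, we recover the first approximation property, for rational and irrational angles alike.

\bigskip

The proof of theorem~\ref{th.main} has two parts. The first produces periodic approximations. Its starting point is Bramham's idea of letting a finite cyclic group act on a family of solutions of Floer's equation. We construct such a family directly, and replace the energy estimates of \cite{Bra,LeC2}, which depend on derivatives and on the area, by a conformal estimate which depends on neither. The second part corrects the angle along finitely many invariant circles, and then fills in the annuli between them.

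Our conjugacies do not preserve area. We do not know whether they can be chosen to do so when $h$ does.

\section{Definitions and precise statement}

\subsection{Notations}

We write $p_1,p_2$ for the two coordinates on $\CC$, and we set $T_\beta(z)=z+\beta$ and $T=T_1$. Let $\cH$ be the group of homeomorphisms of $\tA$ which commute with $T$ and preserve each boundary line, with the uniform distance $d$. Its elements are the lifts of the homeomorphisms of $\AA$. We use the same letter for a map and for its lift; invariant measures and recurrence always refer to the annulus. A \emph{disc} is an open Euclidean disc.

\subsection{Rotation set and returns}

The rotation set $\rot(h)$ of $h\in\cH$ is the compact interval formed by the numbers $\int(p_1\circ h-p_1)\,d\mu$, where $\mu$ is an invariant probability measure. Its endpoints are attained by ergodic measures, and $\rot(T^{-p}h^q)=q\rot(h)-p$ (see \cite{BCLP}). If $\rot(h)\subset\,]\beta,\beta'[$, then
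\begin{equation}\label{e.rot}
n\beta<p_1\circ h^n-p_1<n\beta'
\end{equation}
for all large $n$. Conversely, (\ref{e.rot}) for one $n$ implies this inclusion, which is therefore stable under small perturbations. In particular (iii)$\Rightarrow$(i) in theorem~\ref{th.main}.

A \emph{return} of a set $B\subset\tA$ is a pair of integers $(a,b)$, with $b\geq1$, such that $h^b(B)$ meets $T^a(B)$. A return of an open set persists under small perturbations of $h$. If $h$ is non-wandering, then recurrent points are dense by Baire's theorem, and they are recurrent for every power of $h$. So the powers of $h$ are non-wandering, and every non-empty open set has returns with $b$ arbitrarily large.

\subsection{Precise statement of the periodic approximation}

The first part of the proof of theorem~\ref{th.main} will give the following.

\begin{prop}\label{p.periodic}
Let $h\in\cH$ be non-wandering, with $\rot(h)=\{\alpha\}$ and $\alpha$ irrational, and let $\epsilon>0$. For every irreducible fraction $p/q<\alpha$ close enough to $\alpha$, there is $g\in\cH$ such that $g^q=T^p$ and $d(g,h)<\epsilon$.
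\end{prop}

\subsection{A basic property of returns}

We use Franks's lemma \cite[proposition 1.3]{Fra}: \emph{an orientation-preserving plane homeomorphism $F$ has a fixed point if there are pairwise disjoint open topological discs $D_j$, $j\in\ZZ/m\ZZ$, such that $F(D_j)\cap D_j=\emptyset$ and some positive iterate of $D_j$ meets $D_{j+1}$ for every $j$.}

\begin{lemma}\label{l.franks}
Let $F\in\cH$ be non-wandering, with $\rot(F)\subset\,]-\infty,0[$. Let $B\subset\tA$ be a disc of diameter less than $1$ which is disjoint from $F(B)$. Then $F^n(B)\cap T^k(B)=\emptyset$ for all $n,k\geq1$.
\end{lemma}

\begin{proof}
The disc $B$ has arbitrarily late returns, so by (\ref{e.rot}) some positive iterate of $B$ meets $T^{-k'}(B)$ with $k'\geq1$. If another one met $T^k(B)$ with $k\geq 1$, the steps $+k$ and $-k'$ would produce a cycle among the discs $T^j(B)$. Then $F$ would have a fixed point, although $0\notin\rot(F)$.
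\end{proof}

\begin{lemma}\label{l.slow}
Let $h$ be as in proposition~\ref{p.periodic}. Every non-empty open set has a return $(a,b)$ with $a/b<\alpha$.
\end{lemma}

\begin{proof}
Call $e=a-b\alpha\neq0$ the \emph{excess} of a return. Suppose that all the returns of some disc $B_0$, of diameter less than $1$, have positive excess. For a disc $B\subset B_0$, let $c(B)\geq0$ be the lower limit of the excesses of its returns as $b\to\infty$.

Let $(a,b)$ be a return of $B$ with $e>1$. The map $F=T^{1-a}h^b$ has rotation number $1-e<0$, and $F(B)$ meets $T(B)$. By lemma~\ref{l.franks}, $F(B)$ meets $B$, that is, $(a-1,b)$ is also a return. Repeating this, we get $c(B)\leq1$. So $c^*=\sup_B c(B)$ is finite.

Now let $(a,b)$ be any return of $B$, with excess $e$, and take a disc $B'\subset B\cap T^ah^{-b}(B)$. If $(a',b')$ is a return of $B'$ with $b'>b$, then $(a'-a,b'-b)$ is a return of $B$. Hence $c(B')\geq c(B)+e$. This shows first that $c^*>0$. We can then choose $B$ and $(a,b)$ with $c(B)>c^*/2$ and $e>c^*/2$, and we get the contradiction $c(B')>c^*$.
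\end{proof}

\subsection{A basic property of thin strips}

The next lemma is an instance of the classical length--area method. We set $C_0=4e^{40}$.

\begin{lemma}\label{l.thin}
Let $\tau\geq0$, and let $w:\RR\times\,]-1,1+\tau[\,\to\CC$ be a $C^1$ embedding. Assume that $w(s,t)$ is holomorphic in $s+it$ for $|t|<1$, and that $\tau|w_t|^2\leq\jac w$ for $t\geq 1$. Assume also that $w(\RR\times\,]-1,1[)$ contains no disc of radius $\delta$. Then $|w_s(s,0)|\leq4\delta$ for every $s$, and the set of $s\in[0,1]$ such that
$$\sup_t|w(s,t)-w(0,0)|\leq C_0\delta$$
has measure greater than $1/2$.
\end{lemma}

\begin{proof}
The first assertion is Koebe's one-quarter theorem. Let $z_0=w(0,0)$, and let $\rho(z)=1/|z-z_0|$ when $4\delta\leq|z-z_0|\leq C_0\delta$, and $\rho(z)=0$ otherwise. Then $\iint\rho^2=80\pi$. If $s\in[0,1]$ violates the inequality, the path $w(s,\cdot)$ crosses this ring. By the Cauchy--Schwarz inequality, with weight $1$ on $]-1,1[$ and $1/\tau$ on $[1,1+\tau[$,
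$$40^2\leq\Big(\int\rho(w)|w_t|\,dt\Big)^2\leq3\int\rho(w)^2\jac w\,dt .$$
Integrate in $s$. Since $w$ is injective, these values of $s$ have measure at most $240\pi/1600<1/2$.
\end{proof}

\section{Proof of theorem \ref{th.displacement}}

An \emph{essential arc} is a simple arc in $\tA$ which joins the two boundary lines and meets them only at its ends. We write $\Gamma<\Gamma'$ when two such arcs are disjoint and $\Gamma$ is on the left.

Let $]\beta,\beta'[$ be a small neighbourhood of $\rot(h)$. By (\ref{e.rot}), for large $n$ the average $\Theta=\frac1n\sum_{k=0}^{n-1}p_1\circ h^k$ satisfies
$$\Theta\circ T=\Theta+1,\qquad \beta<\Theta\circ h-\Theta<\beta'.$$
After a small perturbation we may assume that $\Theta$ is smooth. Fix a large integer $N$. By Sard's theorem, we choose $c_0$ so that every $c_j=c_0+j/N$, $j\in\ZZ$, is a regular value of $\Theta$ and of its restriction to the boundary.

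\emph{If $\Theta>c_j$ on an essential arc $\Gamma$, then $\Theta^{-1}(c_j)$ contains an essential arc on the left of $\Gamma$.} Indeed, the part of $\Theta^{-1}(c_j)$ on the left of $\Gamma$ is a compact one-dimensional manifold with an odd number of ends on the lower boundary line.

We may thus define $\Gamma_j$ as the leftmost essential arc in $\Theta^{-1}(c_j)$, and we have $\Gamma_j<\Gamma$ whenever $\Theta>c_j$ on $\Gamma$. In particular $\Gamma_j<\Gamma_{j+1}$, and clearly $\Gamma_{j+N}=T(\Gamma_j)$. Let $m=\lfloor N\beta\rfloor$ and $m'=\lceil N\beta'\rceil$. We have $\Theta>c_{j+m}$ on $h(\Gamma_j)$, and $\Theta>c_j$ on $h^{-1}(\Gamma_{j+m'})$. Therefore
$$\Gamma_{j+m}<h(\Gamma_j)<\Gamma_{j+m'}.$$
By the Schoenflies theorem, some $\sigma\in\cH$ sends each $\Gamma_j$ to $\{j/N\}\times[0,1]$. The horizontal displacements of $h_1=\sigma h\sigma^{-1}$ lie in $[\beta-\frac2N,\beta'+\frac2N]$.

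The lower boundary line is invariant. So, by downward induction, we can choose $0=y_0<y_1<\dots<y_N=1$ such that $h_1$ and $h_1^{-1}$ send $\{p_2\leq y_j\}$ into $\{p_2\leq y_{j+1}\}$. We conjugate $h_1$ by a homeomorphism $(x,y)\mapsto(x,\phi(y))$ with $\phi(y_j)=j/N$. The horizontal displacements are unchanged, and the vertical ones are now at most $2/N$. This proves the theorem, and with it the implication (i)$\Rightarrow$(iii) of theorem~\ref{th.main}. \qed

\section{Periodic approximations: proof of proposition \ref{p.periodic}}

\subsection{Structure of the proof}

A homeomorphism of $\CC$ is \emph{rigid at infinity} if it commutes with $T$ and equals $T_\alpha$ outside some horizontal band. We fix an increasing homeomorphism $\RR\to\,]0,1[$. It identifies these maps with the elements of $\cH$ which equal $T_\alpha$ near the boundary. Since it is uniformly continuous, uniform convergence on $\CC$ implies uniform convergence on $\tA$. The following lemma is proved in the appendix.

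\begin{lemma}\label{l.smoothing}
Let $H$ be non-wandering and rigid at infinity. Then $H$ is a uniform limit of $C^\infty$ diffeomorphisms which commute with $T$, equal $T_\alpha$ outside a fixed band, and each preserve some smooth $T$-invariant area form.
\end{lemma}

We have no control on the derivatives of these diffeomorphisms, nor on their area forms. Neither appears in the conclusion of the next statement.

\begin{prop}\label{p.floer}
Let $G$ be a $C^\infty$ diffeomorphism of $\CC$, rigid at infinity, which preserves a smooth $T$-invariant area form $\omega$. Assume that $\rot(G)\subset\,]\frac pq,+\infty[$, and that every disc of radius $\delta$ has a return $(a,b)$ under $G$ with $\frac ab<\frac pq$. Then there is a homeomorphism $g$ of $\CC$, commuting with $T$, such that:

\smallskip
\noindent\emph{1.} $g^q=T^p$, and $g(z)-z\to p/q$ as $|p_2(z)|\to\infty$;

\noindent\emph{2.} for every $z$ there is $z'$ with $|z-z'|\leq C_0\delta$ and $|g(z)-G(z')|\leq C_0\delta$.
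\end{prop}

\begin{proof}[Proof of proposition~\ref{p.periodic} assuming lemma~\ref{l.smoothing} and proposition~\ref{p.floer}]
For fixed $\alpha$, the conclusion of proposition~\ref{p.periodic} (for all $\epsilon$) is preserved by conjugacy and by uniform limits. We use this to reduce to a map which is rigid at infinity.

Let $f_0$ be the restriction of $h$ to the lower boundary line. For $\eta>0$, let $f_\eta$ be its convolution with the Gaussian kernel of variance $\eta$, plus the constant that makes the rotation number equal to $\alpha$. This constant is unique because $\alpha$ is irrational, so $f_\eta$ depends continuously on $\eta\geq0$. By Denjoy's theorem, $f_\eta$ is conjugate to $T_\alpha$ for $\eta>0$. Extend $h$ to the collar $-2\eta\leq y<0$ by $(x,y)\mapsto(f_{\min(|y|,\eta)}(x),y)$, do the same above the upper boundary, and rescale to $\tA$. The resulting maps are non-wandering, have rotation set $\{\alpha\}$, and tend to $h$ as $\eta\to0$. Each of them is conjugate to a map equal to $T_\alpha$ near the boundary. So it suffices to treat a map $H$ of $\CC$ which is rigid at infinity.

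Fix $\delta>0$, and consider the band given by lemma~\ref{l.smoothing}. There are finitely many discs such that every disc of radius $\delta$ meeting this band contains an integer translate of one of them. For each, choose a return with $a/b<\alpha$ by lemma~\ref{l.slow}. For the discs of radius $\delta$ which miss the band, choose one common return with $0<b\alpha-a<\delta$. Let $p/q<\alpha$ exceed all these finitely many ratios $a/b$.

A diffeomorphism $G$ given by lemma~\ref{l.smoothing} satisfies the hypotheses of proposition~\ref{p.floer} as soon as it is close enough to $H$; we also require $d(G,H)<\delta$. By item 1, the map $g$ extends by $T_{p/q}$ to an element of $\cH$. By item 2, on $\CC$ we have
$$d(g,H)\leq(C_0+1)\delta+\sup_{|z-z'|\leq C_0\delta}|H(z)-H(z')|,$$
which tends to $0$ with $\delta$.
\end{proof}

The rest of the section proves proposition~\ref{p.floer}.

\subsection{The equation}

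The map $T_{-\alpha}G$ is the identity on both sides of a band. By the classical description of the mapping class group of the annulus, there is a smooth isotopy $(G_r)_{r\in[0,1]}$ from $\id$ to $G$, commuting with $T$, such that $G_r=T_{r\alpha}$ outside a band $\{|p_2|\leq Y\}$.

We shall run through this isotopy very quickly. Choose $\tau>0$ such that
\begin{equation}\label{e.tau}
\tau\,\|DG_r(z)^{-1}\|^2\det DG_r(z)\leq1\qquad\text{for all } r,z,
\end{equation}
and set $P=2+\tau$ and $Q=qP$. Let $\chi:\RR\to[0,1]$ be smooth, equal to $0$ for $t\leq1$ and to $1$ for $t\geq1+\tau$. Define $\phi_t=G_{\chi(t)}$ for $t\in[-1,1+\tau]$, and extend this to all $t$ by $\phi_{t+P}=\phi_t\circ G$. The vector field $V(t,\cdot)$ which generates $(\phi_t)$ is $P$-periodic in $t$ and $T$-invariant, and it vanishes for $|t|\leq1$. Outside the band it equals a real function $v(t)$, with $\int_0^Pv=\alpha$. In particular $V$ and its derivatives are bounded.

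We consider Floer's equation for a map $u(s,t)$ from $\RR^2$ to $\CC$:
\begin{equation}\label{e.floer}
u_s+iu_t=iV(t,u).
\end{equation}
Write $\zeta=s+it$, and set
$$\kappa=\frac{q\alpha-p}{Q}>0,\qquad u_0(s,t)=i\kappa\zeta+\int_0^tv .$$
By a \emph{solution} we mean a smooth $u$ satisfying (\ref{e.floer}) such that $f=u-u_0$ is a uniformly continuous function on the cylinder $Z=\CC/iQ\ZZ$. The equation then reads $f_s+if_t=i(V(t,u)-v(t))$. By interior elliptic estimates, a solution has bounded first derivatives. Since $u_0(s,t+P)=u_0(s,t)+p/q$, we have $u(s,t+Q)=u(s,t)+p$. If $u$ is a solution, so are $u\pm1$, $u(s+s_0,t)$ and $u(s,t\pm P)$.

To each solution we associate the map $w(s,t)=\phi_t^{-1}(u(s,t))$. With $F=T^{-p}G^q$, we have
\begin{equation}\label{e.w}
w_s=(D\phi_t)^{-1}u_s,\qquad w_t=(D\phi_t)^{-1}(iu_s),\qquad w(s,t+Q)=F^{-1}(w(s,t)).
\end{equation}
The rotation set of $F$ is positive. Hence $F$ acts freely and properly on $\CC$, and $\inf|F-\id|>0$.

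\subsection{The space of solutions}

\begin{lemma}\label{l.exist}
For all $\zeta_0,z\in\CC$, there is a solution with $u(\zeta_0)=z$. These solutions can be chosen with a common modulus of continuity.
\end{lemma}

\begin{proof}
The function $E(\zeta)=\frac1{2Q}\coth(\pi\zeta/Q)$ is a fundamental solution of $\partial_s+i\partial_t$ on $Z$. It is locally integrable and tends exponentially fast to a constant at each end. So $\varpi(\eta)=\|E(\cdot+\eta)-E\|_{L^1(Z)}$ is finite, and tends to $0$ with $\eta$.

Let $M=\sup|V-v|$. Consider the set of functions $f:Z\to\CC$ such that $f(\zeta_0)=z-u_0(\zeta_0)$ and $|f(\zeta)-f(\zeta')|\leq M\varpi(\zeta-\zeta')$. It is convex, and compact for locally uniform convergence. The operator which sends $f$ to
$$\zeta\longmapsto f(\zeta_0)+i\iint_Z\big(E(\zeta-\zeta')-E(\zeta_0-\zeta')\big)\big(V(t',(u_0+f)(\zeta'))-v(t')\big)\,ds'dt'$$
preserves this set, and is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point. It satisfies the equation in the sense of distributions, and is smooth by elliptic regularity.
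\end{proof}

\begin{lemma}\label{l.escape}
For every solution, $p_2(u(s,t))\to\pm\infty$ uniformly in $t$ as $s\to\pm\infty$. In the coordinate $e^{2\pi\zeta/Q}$, the function $f$ extends to the Riemann sphere and is holomorphic near $0$ and $\infty$.
\end{lemma}

\begin{proof}
Let $m(s)$ be the mean of $p_2(u(s,t))$ over $t\in[0,Q]$. By uniform continuity, $p_2(u)-m$ is bounded. Hence there is $Y'$ such that, when $|m(s)|\geq Y'$, the curve $u(s,\cdot)$ lies outside the band. For such $s$ we have $f_s+if_t=0$, so the mean of $f(s,\cdot)$ has zero derivative and $m'(s)=\kappa$. It follows that $m(s)\to\pm\infty$ as $s\to\pm\infty$, unless $m$ is bounded on a half-line $I$.

Suppose that such a half-line exists. Then $w(I\times[0,Q])$ lies in a horizontal band. Let $\lambda$ be a $T$-invariant primitive of $\omega$. The closed form $F^*\lambda-\lambda$ has zero integral on any $F$-invariant horizontal circle of $\CC/\ZZ$, so it equals $dA$ with $A$ a $T$-invariant function. Apply Stokes's formula to $w^*\lambda$ on $[s_1,s_2]\times[0,Q]$, where $s_1,s_2\in I$. The sides $s=s_1$ and $s=s_2$ give bounded contributions, because $w_t$ is bounded. By (\ref{e.w}), the two other sides together contribute a difference of two values of $A$, which is also bounded. So $w^*\omega$, which has constant sign, has finite integral on $I\times[0,Q]$. By (\ref{e.w}), so does $|w_t|^2$. This is absurd, since $\int_0^Q|w_t|\,dt\geq\inf|F-\id|$ for every $s$.

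Near each end, $f$ is therefore holomorphic, with constant mean and bounded oscillation on the circles $s=\mathrm{const}$. It is thus bounded, and both singularities are removable.
\end{proof}

\begin{lemma}\label{l.unique}
Two solutions which agree at one point are equal. For every solution, $w$ is a diffeomorphism from $\RR^2$ onto $\CC$.
\end{lemma}

\begin{proof}
We use the similarity principle of Bers and Vekua. Let $D$ be either the difference of two solutions, or the derivative $u_s$ of a solution. By (\ref{e.floer}) and lemma~\ref{l.escape}, $D$ is a smooth function on the sphere, and $\bar\partial D=cD$ for a bounded function $c$ with compact support in $\CC\setminus\{0\}$. The Cauchy transform $\hat c$ of $c$ is continuous on the sphere and satisfies $\bar\partial\hat c=c$. So $e^{-\hat c}D$ is holomorphic on the sphere, hence constant. Thus $D$ vanishes everywhere or nowhere.

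This gives the first assertion. As $u_s=i\kappa$ at both poles, it also shows that $u_s$ never vanishes. By (\ref{e.w}), $w$ induces a local diffeomorphism $Z\to\CC/F$. This map is proper by lemma~\ref{l.escape}, so it is a covering. It is an isomorphism on fundamental groups, so it is a diffeomorphism, and so is its lift $w$.
\end{proof}

\begin{lemma}\label{l.nodisc}
For every solution, $W=w(\RR\times\,]-1,1[)$ contains no disc of radius $\delta$.
\end{lemma}

\begin{proof}
The curves $\ell_t=w(\RR\times\{t\})$ are disjoint proper lines going from $p_2=-\infty$ to $p_2=+\infty$. For $s$ near $-\infty$ we have $w=i\kappa\zeta+f$. So the lower end of $\ell_t$ is asymptotic to the vertical $p_1=\theta-\kappa t$, where $\theta$ is the limit of $p_1(f)$. Hence $\ell_t$ moves to the left as $t$ increases.

Set $L(u)=u(\RR\times\{-1\})=\ell_{-1}$. If $L(u)$ meets $L(u')$, then by lemma~\ref{l.unique} the solutions $u$ and $u'$ differ by a shift in $s$, and $L(u)=L(u')$.

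Let $b\geq1$ and $a/b<p/q$, and consider the solution $u'(s,t)=u(s,t+bP)-a$. The lower asymptote of $L(u')$ is that of $L(u)$ translated by $bp/q-a>0$. So $L(u')$ lies entirely on the right of $L(u)$. Moreover $L(u')=T^{-a}G^b(\ell_{bP-1})$, and $W$ is on the right of $\ell_{bP-1}$. Hence $T^{-a}G^b(W)$ is on the right of $L(u')$, whereas $W$ is on the left of $L(u)$. Thus $W$ has no return with $a/b<p/q$, and the lemma follows from the hypothesis on $G$.
\end{proof}

\subsection{End of the proof of proposition \ref{p.floer}}

Let $u^z$ be the solution with $u^z(0,0)=z$, and define
$$g(z)=u^z(0,P).$$
By lemmas~\ref{l.exist} and~\ref{l.unique}, $g$ is a bijection commuting with $T$. By equicontinuity and uniqueness, $u^z$ depends continuously on $z$. So $g$ is continuous, and is a homeomorphism by invariance of domain. Uniqueness also gives $u^{g(z)}(s,t)=u^z(s,t+P)$, whence $g^q=T^p$.

As $|p_2(z)|\to\infty$, the equicontinuous functions $u^z-u_0-z$ are holomorphic on larger and larger parts of $Z$. Each of their limits is holomorphic and uniformly continuous on $Z$, hence constant, and it vanishes at the origin. So $g(z)-z\to u_0(0,P)=p/q$. This proves item 1.

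Let $w$ and $w'$ be the maps associated with $u^z$ and $u^{g(z)}$. For $|t|<1$ they coincide with these solutions and are holomorphic. By (\ref{e.tau}), (\ref{e.w}) and lemmas~\ref{l.unique} and~\ref{l.nodisc}, lemma~\ref{l.thin} applies to both. So some $s\in[0,1]$ satisfies its conclusion for both. Put $z'=w(s,1+\tau)$. Then $|z'-z|\leq C_0\delta$, and
$$G(z')=u^z(s,1+\tau)=u^{g(z)}(s,-1)=w'(s,-1)$$
is at distance at most $C_0\delta$ from $w'(0,0)=g(z)$. This proves item 2. \qed

\section{Closure of the conjugacy class of the rotation: proof of theorem \ref{th.main}}

The map $g$ of proposition~\ref{p.periodic} is conjugate to $T_{p/q}$. We have no estimate on the conjugacy, so we cannot simply replace $p/q$ by $\alpha$. We shall instead change the angle on finitely many invariant circles, and deduce the result from the following lemma.

\subsection{Preliminaries: filling in between invariant circles}

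In this section, a \emph{line} is the preimage in $\tA$ of an essential simple closed curve of $\AA$.

\begin{lemma}\label{l.fill}
Let $h'\in\cH$, and let $L_0,\dots,L_n$ be disjoint lines, numbered upwards, with $L_0\cup L_n=\partial\tA$. Assume that each $L_j$ has a parametrization $\gamma_j:\RR\to L_j$ such that
$$\gamma_j(x+1)=T\gamma_j(x),\qquad\gamma_j(x+\alpha)=h'\gamma_j(x),$$
and that $\tA\setminus\bigcup L_j$ contains no disc of radius $\delta$. Then there is a conjugate $g'$ of $T_\alpha$ in $\cH$ with the following property: for every $z$ there is $z'$ such that $|z-z'|$ and $|g'(z)-h'(z')|$ are at most $(C_0+8)\delta$.
\end{lemma}

\begin{proof}
Let $\HH$ be the closed upper half-plane. We identify the point $x+iy\in\HH$ with the interval $[x-y,x+y]$. An increasing homeomorphism $f$ of $\RR$ acts on intervals, and so extends to a homeomorphism $\hat f$ of $\HH$. This elementary relative of the Beurling--Ahlfors extension is a group homomorphism, and it extends each dilation by the same dilation.

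Let $U$ be the closed region between $L_j$ and $L_{j+1}$. By the uniformization of annuli and Carath\'eodory's theorem, there are $\lambda>1$ and a homeomorphism $\Phi:\HH\setminus\{0\}\to U$, conformal in the interior, with $\Phi(\lambda\zeta)=T\Phi(\zeta)$. It sends the positive half-axis to $L_j$ and the negative one to $L_{j+1}$. The formulas
$$\Psi(\lambda^x)=\Phi^{-1}\gamma_j(x),\qquad\Psi(-\lambda^x)=\Phi^{-1}\gamma_{j+1}(x),\qquad\Psi(0)=0$$
define an increasing homeomorphism of $\RR$ which commutes with multiplication by $\lambda$. So
$$\sigma_j(x,y)=\Phi\big(\hat\Psi(\lambda^xe^{i\pi y})\big)$$
is a homeomorphism from $\tA$ to $U$ which commutes with $T$ and has boundary values $\gamma_j$ and $\gamma_{j+1}$. Stacking the maps $\sigma_j$, we get $\sigma\in\cH$. We set $g'=\sigma T_\alpha\sigma^{-1}$.

On the lines we have $g'=h'$. On $U$ we have $g'=\Phi\hat f\Phi^{-1}$, where $f(x)=\Psi(\lambda^\alpha\Psi^{-1}(x))$ is the boundary map of $\Phi^{-1}h'\Phi$.

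Let $\zeta=x+iy$ with $y>0$. Apply lemma~\ref{l.thin}, with $\tau=0$, to the three maps $\xi\mapsto\Phi(\zeta+ky+y\xi)$ for $k=-2,0,1$. We obtain three vertical segments going down from the horizontal segment $[\zeta-2y,\zeta+2y]$ to $\RR\setminus\{0\}$, with one foot in each component of $\RR\setminus\{x-y,x+y\}$. The union $Y(\zeta)$ of these four segments is sent by $\Phi$ within distance $(C_0+8)\delta$ of $\Phi(\zeta)$.

The two trees $Y(\hat f(\zeta))$ and $\Phi^{-1}h'\Phi(Y(\zeta))$ both have a foot in each component of $\RR\setminus\{f(x-y),f(x+y)\}$. Let $x_1<x_2<x_3$ and $x'_1<x'_2<x'_3$ be these two sets of feet, named so that $x_2\leq x_2'$. Then $x_1'<x_2\leq x_2'<x_3$, which forces the trees to meet. So there is $z'\in\Phi(Y(\zeta))$ with $h'(z')\in\Phi(Y(\hat f(\zeta)))$. This is the required property at $z=\Phi(\zeta)$.
\end{proof}

\subsection{Proof of the implication (i)$\Rightarrow$(ii)}

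Let $h\in\cH$ be non-wandering with $\rot(h)=\{\alpha\}$, and let $\delta>0$ be small. Choose discs $B_1,\dots,B_m\subset\tA$ of diameter less than $\delta$ such that every disc of radius $\delta$ in $\tA$ contains an integer translate of one of them. Choose a return $(a_i,b_i)$ of each $B_i$.

Take consecutive convergents $p/q<\alpha<p'/q'$ with $q'<q$, so that $p'q-pq'=1$. We choose $q$ so large that $q>1/\delta$, that $p/q\neq a_i/b_i$ for all $i$, and that proposition~\ref{p.periodic} gives a map $g$ with $g^q=T^p$ and $d(g,h)<\delta$, under which each $(a_i,b_i)$ is still a return of $B_i$. Set $S=T^{p'}g^{-q'}$. Then
$$S^q=T,\qquad S^p=g.$$
So $S$ acts freely and properly, and $\tA/S$ is an annulus.

\subsubsection{First step}

We call a line \emph{short} if it is $S$-invariant and contains an arc $J$ of diameter less than $\delta$ from some point $z$ to $S(z)$. The boundary lines are short: an orbit of $S$ cuts each period into $q$ intervals, and one of them has length at most $1/q$.

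Each $B_i$ contains the arc $J$ of some short line. Indeed $T^{-a_i}g^{b_i}=S^{b_ip-a_iq}$ is a non-zero power of $S$, so some straight segment in $B_i$ joins two distinct points of one $S$-orbit. Let $J$ be a shortest subsegment with this property. It projects to a homotopically non-trivial simple closed curve of $\tA/S$, and such a curve generates the fundamental group. So $J$ joins a point $z$ to $S(z)$, and $\bigcup_kS^k(J)$ is a short line.

Start with the two boundary lines, and examine $B_1,\dots,B_m$ in turn. If $B_i$ meets a line already chosen, do nothing. Otherwise add the line just constructed from $B_i$; it misses the earlier lines, because they are $S$-invariant and miss $J$. We end with finitely many disjoint short lines whose complement in $\tA$ contains no disc of radius $\delta$.

\subsubsection{Second step}

Parametrize one of these lines by $\RR$, so that $S$ becomes $x\mapsto x+1/q$ and $J$ becomes $[0,1/q]$. Then $g$ becomes $x\mapsto x+p/q$. Let $0<\eta<1/q$ be small. Let $(k_r)_{r\in[0,1]}$ be a smooth isotopy of $\RR$, commuting with the integer translations and supported in $[-\eta,\frac1q+\eta]+\ZZ$, with $k_0=\id$ and $k_1(0)=1/q$.

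For $0<j<q'$, the integer $1+jp$ is congruent to neither $0$ nor $1$ modulo $q$, while $1+q'p=p'q$. Hence $(k_1g)^{q'}(1/q)=1/q+p'$. So the rotation number of $k_rg$ goes from $p/q$ to $p'/q'$, and it equals $\alpha$ for some $r$. For this $r$, Denjoy's theorem shows that $k_rg$ is conjugate to $x\mapsto x+\alpha$.

Using a collar of the line and the isotopy, we extend $k_r$ to an element of $\cH$ supported in a small neighbourhood of $\bigcup_nT^n(J)$. We do this for all our lines, with pairwise disjoint supports, each of which misses the other lines. The product $k$ of these maps can be taken with $d(k,\id)<\delta$.

\subsubsection{Last step}

The map $h'=kg$ satisfies the hypotheses of lemma~\ref{l.fill}, and $d(h',h)<2\delta$. We get a conjugate $g'$ of $T_\alpha$ such that
$$d(g',h)\leq(C_0+10)\delta+\sup_{|z-z'|\leq(C_0+8)\delta}|h(z)-h(z')|.$$
The right-hand side tends to $0$ with $\delta$. \qed

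\subsection{The implication (ii)$\Rightarrow$(i), and corollary \ref{c.disc}}

The remaining implication is a standard use of Franks's lemma (compare \cite{Bra}). Let $h\in\cH$ be a limit of conjugates $g_j$ of $T_\alpha$. Its rotation number on both boundary lines is $\alpha$. Suppose, for instance, that an ergodic measure has rotation number $\beta>\alpha$, and take $\alpha<p/q<\beta$. Let $z$ be a recurrent point with rotation number $\beta$. It lies in the interior, and it is not fixed by $F=T^{-p}h^q$. So a small disc $B$ around $z$ satisfies $F(\overline B)\cap\overline B=\emptyset$, and $F^n(B)$ meets $T^k(B)$ for some $n,k\geq1$. Both properties hold for $T^{-p}g_j^q$ when $j$ is large, which contradicts lemma~\ref{l.franks}. Theorem~\ref{th.main} is now proved.

\begin{proof}[Proof of corollary~\ref{c.disc}]
Blowing up the centre gives a non-wandering, hence chain transitive, homeomorphism $h$ of $\AA$. For a chain transitive homeomorphism, every rational number in the rotation set is the rotation number of a periodic point \cite[corollary 2.4]{Fra}. Here periodic points can only lie on the new boundary circle, so the interval $\rot(h)$ contains at most one rational number and is reduced to a point. This point is the rotation number $\alpha$ of $f$ on the boundary of the disc, which is irrational. We apply theorem~\ref{th.main} and collapse the new circle.
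\end{proof}

\section{Proof of theorem \ref{th.example}}

\subsection{An obstruction}

We write $y$ for the height in $\AA$. A \emph{crossing} is a simple arc from $\{y=\frac13\}$ to $\{y=\frac23\}$ whose interior lies strictly between these circles. Its \emph{shift} is the variation of $p_1$ along a lift, oriented upwards. The shifts of two crossings with disjoint interiors differ by at most $1$.

\begin{lemma}\label{l.obstruction}
Let $g=\sigma R_\beta\sigma^{-1}$, and let $\Lambda_0,\Lambda_1$ be crossings such that
\begin{equation}\label{e.walls}
g(\Lambda_0)\subset\{y>\tfrac23\},\qquad g^{-1}(\Lambda_1)\subset\{y<\tfrac13\}.
\end{equation}
Then the shifts of $\Lambda_0$ and $\Lambda_1$ differ by at most $3$.
\end{lemma}

\begin{proof}
Condition (\ref{e.walls}) is open, so we may assume that $\beta$ is irrational. It also implies that neither of the circles $\{y=\frac13\}$ and $\{y=\frac23\}$ is invariant. We call the arcs $\sigma(\{\theta\}\times[0,1])$ \emph{leaves}.

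Let $r(\theta)$ be the largest $r$ such that $\sigma(\theta,r)$ has height $\frac13$. This function is upper semi-continuous. Suppose that $r(\theta+\beta)\leq r(\theta)$ for all $\theta$. Each set $\{r<c\}$ is then open and forward invariant under an irrational rotation, so it is empty or the whole circle. Thus $r$ is constant and $\{y=\frac13\}$ is invariant, a contradiction.

So $r(\theta+\beta)>r(\theta)$ for some $\theta$. The arc $\sigma(\{\theta+\beta\}\times[r(\theta+\beta),1])$ is sent by $g^{-1}$ into $\{y>\frac13\}$, so it misses $\Lambda_1$. It begins with a crossing $\Gamma_1$. Exchanging top and bottom, and $g$ and $g^{-1}$, we find in the same way a crossing $\Gamma_0$ which lies in a leaf and misses $\Lambda_0$. Two crossings contained in leaves are equal or have disjoint interiors. So the shift changes by at most $1$ at each step of the sequence $\Lambda_0,\Gamma_0,\Gamma_1,\Lambda_1$.
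\end{proof}

It is now enough to build a chain transitive pseudo-rotation of angle $\alpha$ which satisfies the open condition (\ref{e.walls}) for two crossings whose shifts differ by more than $3$.

\subsection{A family of Denjoy homeomorphisms}

For $y\in[0,1]$, let $O_y$ be the open $\frac1{10}$-neighbourhood of $\ZZ\cup(36y+\ZZ)$ in $\RR$, and let $\rho_y(x)$ be the distance from $x$ to $O_y$. Define
$$m_y(x)=c(y)+\int_0^x\rho_y\Big/\int_0^1\rho_y .$$
This continuous non-decreasing map commutes with $x\mapsto x+1$, and it is constant on each component of $O_y$. For such maps, as for homeomorphisms, the rotation number is continuous, and it takes a given irrational value for exactly one choice of the additive constant. We choose $c(y)$ so that this value is $\alpha$. Then $m_y$ depends continuously on $y$, and $|m_y^n(x)-x-n\alpha|\leq1$ for all $n\geq0$.

We make these maps invertible by passing to the inverse limit. Let $\mathcal X$ be the space of pairs $(y,(x_n)_{n\in\ZZ})$ with $x_{n+1}=m_y(x_n)$, and set
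$$X=\sum_{n\geq0}2^{-n-1}(x_{-n}+n\alpha).$$
This function is continuous and satisfies $|X-x_0|\leq1$. It increases by $1$ when all the $x_n$ do. For fixed $y$, the sequences are totally ordered termwise, and $X$ is strictly increasing for this order. They also form a connected set, since an inverse limit of compact intervals is connected. As $\mathcal X/\ZZ$ is compact, $(X,y)$ is a homeomorphism from $\mathcal X$ to $\tA$.

The shift of sequences thus becomes a map $h_0\in\cH$ which preserves every horizontal line. The coordinate $x_0$ becomes a continuous function $\xi$ on $\tA$, non-decreasing on horizontal lines, with
$$|\xi-p_1|\leq1,\qquad\xi\circ h_0=m_y\circ\xi .$$
So $h_0$ has rotation number $\alpha$ on each horizontal circle. Let $K_y$ be its unique minimal set at height $y$; it is the support of the unique invariant measure on that circle. The image of this measure under $\xi$ is invariant under $m_y$. It has no atom, since there is no periodic orbit, so it gives no mass to $O_y$. Therefore $K_y$ misses the open set $\{\xi\in O_y\}$.

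\subsection{Pushing upwards in the gaps}

For $j=0,1$, the open set $\Omega_j=\{|\xi-36jy|<\frac1{10}\}\subset\tA$ is disjoint from its integer translates, and it meets each horizontal line in a non-empty interval. By a partition of unity, it contains the graph of a continuous function $x=\lambda_j(y)$, $y\in[0,1]$, together with a strip $|x-\lambda_j(y)|\leq\eta$. Note that $|\lambda_j(y)-36jy|<2$.

Let $\phi\geq\id$ be a homeomorphism of $[0,1]$ with $\phi(\frac14)=\frac34$. For $|x|\leq\eta$, set
$$\Pi_j(\lambda_j(y)+x,\,y)=(\lambda_j(y')+x,\,y'),\qquad y'=y+\big(1-\tfrac{|x|}\eta\big)(\phi(y)-y).$$
Extend $\Pi_j$ to an element of $\cH$ equal to the identity outside the translates of the strip. Every point is either fixed by $\Pi_j$ or moved strictly upwards. We define
$$h=\Pi_1\circ h_0\circ\Pi_0 .$$

\paragraph{The map $h$ is a pseudo-rotation.} We have $y\circ h\geq y$. So equality holds on the support of any invariant measure, and there $h=h_0$. Hence $\rot(h)=\{\alpha\}$. This also shows that every non-empty compact invariant set contains some $K_y$.

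\paragraph{It is chain transitive.} We have $h=h_0$ on each $K_y$. If $y_n\to y$, any Hausdorff limit of a subsequence of $(K_{y_n})$ is $h_0$-invariant and lies at height $y$, so it contains $K_y$. Given $\epsilon>0$, it follows that $K_y$ and $K_{y'}$ are joined by $\epsilon$-pseudo-orbits in both directions when $y'$ is close enough to $y$. By connectedness of $[0,1]$, this holds for all $y,y'$. Finally, the forward and backward limit sets of any point each contain some $K_y$.

\paragraph{It satisfies (\ref{e.walls}).} Let $\Lambda_j$ be the graph of $\lambda_j$ over $[\frac13,\frac23]$. Then $h(\Lambda_0)\subset\{y>\frac34\}$ and $h^{-1}(\Lambda_1)\subset\{y<\frac14\}$. The shift of $\Lambda_0$ is less than $4$, and that of $\Lambda_1$ is greater than $12-4=8$. By lemma~\ref{l.obstruction}, no homeomorphism near $h$ is conjugate to a rotation. \qed

\appendix
\section{Smooth conservative approximation: proof of lemma \ref{l.smoothing}}

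We use two known results. The first is the Oxtoby--Ulam theorem \cite{OU}: \emph{on a compact connected surface, two finite Borel measures of the same mass, which have no atoms, have full support and vanish on the boundary, are related by a homeomorphism fixing the boundary pointwise.} The second is the smoothing theorem for surfaces: \emph{a compactly supported homeomorphism of an open surface is a uniform limit of compactly supported diffeomorphisms, which can be taken area-preserving if the homeomorphism is area-preserving} (see \cite{Oh,Sik}).

Let $A\subset\CC/\ZZ$ be a compact horizontal annulus outside which $H$ is the rotation. Triangulate $A$ by small triangles, with interiors $\Delta_i$. Consider the directed graph which has an edge $i\to j$ whenever $U_{ij}=\Delta_i\cap H^{-1}(\Delta_j)$ is non-empty. By Baire's theorem, such a set contains a recurrent point whose orbit misses the one-skeleton. So every edge belongs to a cycle. Adding up cycles, we get weights $m_{ij}>0$ on the edges with $\sum_jm_{ij}=\sum_jm_{ji}$ for every $i$. We normalize their sum to be the area of $A$.

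Let $\mu$ be the measure which spreads the mass $m_{ij}$ uniformly over $U_{ij}$. Both $\mu$ and $H_*\mu$ have full support in $A$, have no atoms and vanish on the one-skeleton, and they give the same mass to each triangle. The Oxtoby--Ulam theorem provides a homeomorphism $k$, preserving each triangle and fixing the one-skeleton, such that $kH$ preserves $\mu$. It also provides a homeomorphism $\psi$ of $A$, fixing the boundary, which sends $\mu$ to the Lebesgue measure. Extend $k$ and $\psi$ by the identity.

The map $H_1=\psi kH\psi^{-1}$ preserves area, and $R_{-\alpha}H_1$ is supported in $A$. Fix a bounded open annulus $A'\supset A$. By the smoothing theorem, we approximate $\psi$ by a diffeomorphism $\psi_1$ supported in $A'$, and $H_1$ by an area-preserving diffeomorphism $H_2$ equal to $R_\alpha$ outside $A'$. Then $\psi_1^{-1}H_2\psi_1$ preserves the form $\psi_1^*(dx\wedge dy)$ and equals $R_\alpha$ outside $A'$. It is as close as we wish to $kH$, which differs from $H$ by at most the mesh of the triangulation. Its lift close to $H$ is the required diffeomorphism. \qed

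\end{document}
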